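\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Bond dimension bounds for quantum spin chains \\ with slowly decaying interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the classical simulation of a chain of $n$ quantum spins coupled by a power law $r^{-\alpha}$. Algorithms valid at every temperature are known for $\alpha > 2$, where the interaction across a cut is bounded. Achutha, Kim, Kimura and Kuwahara asked about $\alpha < 2$, where that interaction diverges and thermal phase transitions occur. We show that for every $\alpha \geq 0$ (with the Kac normalization if $\alpha \leq 1$) and for real or complex $\beta$, a matrix product operator approximating $e^{-\beta H}$ with relative error $\eps$ can be computed in $\exp(C(1+|\beta|) \log^4 (n/\eps))$ operations. Partition functions, Gibbs states and dynamics are therefore computable in quasi-polynomial time, up to polylogarithmic inverse temperatures and times. For $0 < \alpha < 2$ and real-time evolution in operator norm, we prove that the exponent $4$ is optimal, and that no quasi-polynomial bound holds if the couplings are only bounded by the power law. The proof starts from the mechanism that makes reflection traveltime tomography ill-conditioned: a power-law kernel transmits only a few moments per scale.
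\end{abstract}

\section{Introduction}

\subsection{Problem setup and context}\label{sec:setup}

Place a copy of $\C^q$ at each site of $\Lambda = \{1, \ldots, n\}$, $n \geq 2$, and let
\begin{equation}\label{eq:H}
H = \sum_{i<j} h_{ij}, \qquad h_{ij} = \frac{1}{\nu_n (j-i)^{\alpha}} \sum_{a=1}^{q^2} A_i^a \otimes B_j^a + g_{ij}, \qquad \nu_n = \sum_{r=1}^n r^{-\alpha}.
\end{equation}
Subscripts indicate the sites on which an operator acts. The operators $A_i^a$, $B_j^a$, $g_{ij}$ are Hermitian, and arbitrary subject to
\[
\| A_i^a \| \leq 1, \qquad \| B_j^a \| \leq 1, \qquad \| g_{ij} \| \leq (j-i)^{-2}.
\]
On-site fields and nearest-neighbor terms are part of $g_{i,i+1}$. There is no assumption of translation invariance, and none on signs. When $\alpha > 1$ the factor $\nu_n$ is bounded and only changes the unit of energy. When $\alpha \leq 1$ it is the Kac normalization, which keeps the energy proportional to $n$. The letters $C$ and $c$ stand for positive constants that depend only on $q$ and $\alpha$, and may differ between occurrences.

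\bigskip

We want to compute $e^{-\beta H}$. For $\beta > 0$ this is the unnormalized Gibbs state, and for $\beta = \ii t$ it is the propagator. The answer should be a \emph{matrix product operator} (MPO),
\[
M = M_1 M_2 \cdots M_n,
\]
where $M_i$ is a $D_{i-1}$-by-$D_i$ matrix of operators on site $i$, and $D_0 = D_n = 1$. The number $D = \max D_i$ is the \emph{bond dimension}. The trace of $M$ against any product observable takes $n \, \mathrm{poly}(D)$ operations.

\bigskip

For interactions of finite range this problem is well understood, after the work of Hastings \cite{Hastings}; Molnar, Schuch, Verstraete and Cirac \cite{Molnar}; and Kuwahara, Alhambra and Anshu \cite{KAA}. Power laws fall into two regimes.
\begin{itemize}
\item If $\alpha > 2$, the interaction between two halves of the chain is bounded. Achutha, Kim, Kimura and Kuwahara \cite{Achutha} used this fact to compute an MPO in time $\exp(O(\beta \log^3(n/\eps)))$ at any temperature, and somewhat faster for exact power laws. Kim et al.\ \cite{SIE} then showed that polynomial bond dimension suffices for thermal and time-evolved states.
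\item If $\alpha \leq 2$, that interaction is unbounded, of size $n^{2-\alpha}$ for $1 < \alpha < 2$. Even the classical Ising chain then has a phase transition, by theorems of Dyson \cite{Dyson} and Fr\"ohlich and Spencer \cite{FS}. S\'anchez-Segovia, Schneider and Alhambra \cite{HighT} gave a quasi-polynomial algorithm for the partition function when $\alpha > 1$. It rests on analyticity of the free energy and is limited to high temperature.
\end{itemize}
The extension of the all-temperature result to $\alpha < 2$ is posed as an open problem at the end of \cite{Achutha}. This range is realized in trapped-ion simulators \cite{Monroe}, where the transition has been observed \cite{Schuckert}. Related recent work on long-range systems includes \cite{Collectivity, Transfer}. To our knowledge, no quasi-polynomial bound valid at all temperatures was available for $\alpha < 2$, either on the running time or on the bond dimension. This paper proves one, and identifies its exponent.

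\subsection{Power-law kernels and moments}\label{sec:moments}

Our starting point comes from seismology. Baek and Demanet \cite{BD} showed that the traveltimes of reflected rays depend on a layered medium through the kernel $(y-x)^{-1/2}$, where $x$ and $y$ range over intervals that at most touch. They cut one interval into geometrically shrinking pieces and expanded the kernel in polynomials on each piece. Every expansion converges exponentially, so the singular values decay at least root-exponentially. In other words, at accuracy $\delta$ the data depend on only $O(\log^2(1/\delta))$ moments of the medium.

\bigskip

This loss of information is fatal for inversion but useful for simulation. Two halves of a spin chain see each other through the kernel $(y-x)^{-\alpha}$, hence through $O(\log^2 n)$ moments of the spins. The same compression underlies the fast multipole method \cite{FMM}. It has been applied to $H$ itself \cite{Crosswhite, Achutha}, and to a single Trotter step \cite{Low}. If all the terms of $H$ commuted, it would remain only to keep track of the values of these moments.

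\bigskip

In a quantum chain the moments evolve, and one needs their history over the time interval from $0$ to $\beta$. It is natural to expand in polynomials of time as well, as is done for Green's functions in \cite{Boehnke}. Time ordering creates jumps, however, so this second expansion converges slowly. Our main observation is that its remainder \emph{cancels exactly}, in every cluster of interactions of moderate size, unless it lies on a cycle of that cluster. The total weight of single interactions between two intervals may diverge, but the total weight of cycles through them is bounded. The remainder can therefore be expanded to logarithmic order, while $O(\log^3 n)$ space-time moments are kept to order about $n$. Each moment costs $O(\log n)$ bits, for a total of $O(\log^4 n)$.

\subsection{Slowly decaying interactions}

Write $\| \cdot \|_p$ for the Schatten norms and $\| \cdot \| = \| \cdot \|_\infty$. We use the error criterion of \cite{Achutha}.

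\begin{definition}
An operator $M$ is \emph{$\eps$-accurate} for $e^{-\beta H}$ if
\[
\| M - e^{-\beta H} \|_p \leq \eps \, \| e^{-\beta H} \|_p \qquad \mbox{for all } 1 \leq p \leq \infty.
\]
\end{definition}

\begin{theorem}\label{teo:main} Let $\alpha \geq 0$.
\begin{itemize}
\item[(i)] Let $H$ be of the form (\ref{eq:H}), let $\beta \in \C$ with $|\beta| \leq n$, and let $0 < \eps \leq 1/2$. There is an MPO, $\eps$-accurate for $e^{-\beta H}$, with
\begin{equation}\label{eq:upper}
D \leq \exp \left( C (1 + |\beta|) \log^4 (n/\eps) \right).
\end{equation}
A deterministic algorithm computes it in a number of arithmetic operations that obeys the same bound.\footnote{Evaluating a power $r^{-\alpha}$ counts as one operation. For $|\beta| > n$ the bound exceeds the cost of working with the full matrix $H$.}
\item[(ii)] Let $0 < \alpha < 2$ and $q = 2$. For every large $n$ there is an $H$ of the form (\ref{eq:H}) such that any MPO with $\| M - e^{-\ii H} \| \leq 1/4$ has
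\begin{equation}\label{eq:lower1}
D \geq \exp \left( c \, \frac{\log^4 n}{\log \log n} \right).
\end{equation}
\item[(iii)] If in (ii) the form (\ref{eq:H}) is relaxed to the bound $\| h_{ij} \| \leq \nu_n^{-1} (j-i)^{-\alpha}$, then (\ref{eq:lower1}) can be replaced by
\begin{equation}\label{eq:lower2}
D \geq \exp (n^c).
\end{equation}
\end{itemize}
\end{theorem}

\bigskip

Take $\beta > 0$ and $p = 1$ in (i). Then $\tr M$ is the partition function up to relative error $\eps$, and $M / \tr M$ is within $4 \eps$ of the Gibbs state in trace norm. This holds in the ordered phase and at the critical point. Take instead $\beta = \ii t$ and $p = \infty$. Then $M$ maps any product state to a matrix product state within $\eps$ of the evolved state, from which the outcomes of measuring all the spins can be sampled. In both cases the cost is quasi-polynomial when $1/\eps$ is polynomial and $|\beta|$ is polylogarithmic in $n$. The unnormalized Coulomb chain, $\alpha = 1$, is covered too, since removing $\nu_n$ amounts to multiplying $\beta$ by $O(\log n)$.

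\bigskip

Part (ii) shows that the exponent $4$ in (i) cannot be lowered. Part (iii) shows that for $\alpha < 2$ some structure in the couplings is necessary, whereas their decay is enough in \cite{Achutha}. Both lower bounds concern real time. We do not claim that (\ref{eq:upper}) is optimal for real $\beta$.

\section{Theory for short time steps}\label{sec:short}

This section collects standard tools, with proofs. It reduces part (i) to a problem about power series in commuting variables.

\subsection{Reduction to one step}

We will find a constant $\tau_0 \in (0,1]$ with the following property. For complex $|\tau| \leq \tau_0$ and $0 < \delta \leq 1/2$, there is an MPO $M_\tau$ with
\begin{equation}\label{eq:step}
\| e^{\tau H} M_\tau - 1 \| \leq \delta,
\end{equation}
whose bond dimension and cost are at most $\exp(C \log^4(n/\delta))$.

\bigskip

Part (i) then follows as in \cite{Molnar, Achutha}. Put $m = \lceil (1+|\beta|)/\tau_0 \rceil$, $\tau = \beta/m$ and $\delta = \eps/2m$. Write $M_\tau = e^{-\tau H}(1+E)$ and expand $M_\tau^m$. H\"older's inequality gives
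\[
\| M_\tau^m - e^{-\beta H} \|_p \leq \left( (1+\delta)^m - 1 \right) \| e^{-\tau H} \|_{pm}^m \leq \eps \, \| e^{-\beta H} \|_p,
\]
because $H$ is Hermitian. Bond dimensions multiply under products, and $\log(n/\delta) \leq C \log(n/\eps)$. This is (\ref{eq:upper}).

\subsection{Locality in complex time}

Let $J(r) = \nu_n^{-1} r^{-\alpha} + r^{-2}$, so that $\| h_{ij} \| \leq C J(j-i)$. Since $J$ is decreasing,
\begin{equation}\label{eq:J}
\sum_{r=1}^n J(r) \leq 3, \qquad r J(r) \leq 3 \quad (1 \leq r \leq n).
\end{equation}
In particular, the terms $h_{ij}$ that involve a given site have total norm at most some constant $\kappa$. For $S \subset \Lambda$, let $H_S$ be the sum of the $h_{ij}$ with $i, j \in S$.

\begin{lemma}\label{lem:local}
Let $|\tau| \leq 1/(4\kappa)$, let $O$ act on the sites of $S$, and let $S' \subset \Lambda$. Then
\[
\| e^{\tau H_{S'}} O e^{-\tau H_{S'}} \| \leq 2^{|S|} \| O \|, \qquad \| e^{\tau H} e^{-\tau H_{\Lambda \setminus S}} \| \leq e^{|S|}.
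\]
\end{lemma}

\begin{proof}
An operator on $k$ sites commutes with all the $h_{ij}$ except a family of total norm at most $\kappa k$. Each commutator adds at most one site. The commutator series is thus bounded by
\[
\| O \| \sum_{k \geq 0} \frac{(2 \kappa |\tau|)^k}{k!} \, |S| (|S|+1) \cdots (|S|+k-1) = (1 - 2\kappa|\tau|)^{-|S|} \| O \|.
\]
Next, $Z(u) = e^{u\tau H} e^{-u \tau H_{\Lambda \setminus S}}$ solves $Z' = \tau e^{u \tau H} (H - H_{\Lambda \setminus S}) e^{-u\tau H} Z$. By the first bound, the coefficient has norm at most $4 \kappa |\tau| |S| \leq |S|$ for $0 \leq u \leq 1$. Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Ordered symbols}

We use a discrete form of Feynman's operator calculus \cite{Feynman}. Fix a number $N$ of time slices, and let $\sigma^1, \ldots, \sigma^{q^2}$ be the matrix units on $\C^q$. Introduce commuting variables $x_{i,a,t}$ for $i \in \Lambda$, $1 \leq a \leq q^2$ and $1 \leq t \leq N$. An operator $A = \sum_a c_a \sigma^a$ on site $i$ has the symbol $A(t) = \sum_a c_a x_{i,a,t}$. A two-site operator $h = \sum A \otimes B$ has the symbol $h(s,t) = \sum A(s) B(t)$.

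\bigskip

For a power series $f$, let $|f|$ be the sum of the absolute values of its coefficients. All our series lie in the Banach algebra defined by this norm, and $|h(s,t)| \leq q^4 \| h \|$. The linear map $\T$ turns a monomial into an operator. It replaces $x_{i,a,t}$ by $\sigma_i^a$, places later times to the left, and averages over the orderings of factors with equal times. Two properties are immediate:
\begin{itemize}
\item $\| \T f \| \leq |f|$;
\item $\T(fg) = (\T f)(\T g)$ if $f$ and $g$ involve disjoint sets of sites, or if all the times in $f$ exceed those in $g$.
\end{itemize}
Define
\[
Q_{ij} = - \frac{\tau}{N} \sum_{t=1}^N h_{ij}(t,t), \qquad F_S = \T \exp \Big( \sum_{i<j, \; i,j \in S} Q_{ij} \Big).
\]

\begin{lemma}\label{lem:slices}
Let $|\tau| \leq \min(1, 1/(4\kappa))$ and $N = \lceil C n^2/\delta \rceil$, with $C$ large. For every $S \subset \Lambda$ and every $O$ acting on $S$,
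\begin{equation}\label{eq:ratio}
\| e^{\tau H_S} F_S - 1 \| \leq \delta/2, \qquad \| e^{\tau H} \, O \, F_{\Lambda \setminus S} \| \leq 2 \cdot 6^{|S|} \| O \|.
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta = \tau/N$. Then $F_S = Y^N$, where $Y = \T \exp(-\theta \sum_{i<j, \, i,j \in S} h_{ij}(1,1))$. Expand $E = e^{\theta H_S} Y - 1$ in powers of $\theta$. The terms of order $0$ and $1$ vanish. The term of order $k$ is a sum of operators on at most $2k$ sites each, whose norms add up to at most $(Cn/N)^k/k!$. By Lemma \ref{lem:local}, the operators $E_k = e^{k \theta H_S} E e^{-k \theta H_S}$, $0 \leq k < N$, have norm at most $C n^2/N^2$. The first bound follows from
\[
e^{\tau H_S} Y^N = (1 + E_{N-1}) \cdots (1 + E_0).
\]
For the second, write the operator as
\[
\left( e^{\tau H} O e^{-\tau H} \right) \left( e^{\tau H} e^{-\tau H_{\Lambda \setminus S}} \right) \left( e^{\tau H_{\Lambda \setminus S}} F_{\Lambda \setminus S} \right),
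\]
and use Lemma \ref{lem:local}, the first bound, and $2e < 6$.
\end{proof}

\section{Theory for slowly decaying interactions}\label{sec:slow}

We now prove (\ref{eq:step}), and with it part (i) of Theorem \ref{teo:main}. The number $N$ is that of Lemma \ref{lem:slices}, so the task is to compress $F_\Lambda$.

\subsection{Expansion of the kernel in space}

We partition the pairs $i<j$ into \emph{blocks} $b = I \times I'$, each with a scale $\ell$. A nearest-neighbor pair is a block by itself, with $\ell = 1$. For any other pair, consider the grids of intervals $(u\ell, (u+1)\ell]$ with $\ell = 1, 2, 4, \ldots$ Take the largest $\ell$ for which the intervals containing $i$ and $j$ have indices $u$ differing by at least $2$. Let $I$ and $I'$ be the sets of sites in these two intervals. By maximality the indices differ by $2$ or $3$, and every pair in $I \times I'$ produces the same block. On each block,
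\begin{equation}\label{eq:block}
|I|, |I'| \leq \ell, \qquad \ell \leq j - i < 4 \ell.
\end{equation}
The \emph{span} of a block is the smallest interval containing $I \cup I'$. There are at most $n^2/2$ blocks, and a site lies in the span of at most $C \log n$ of them.

\begin{lemma}\label{lem:space}
One can write $h_{ij} = h^\flat_{ij} + h^\sharp_{ij}$, with $\| h_{ij}^\flat \| \leq C J(j-i)$ and $\| h^\sharp_{ij} \| \leq C (j-i)^{-2}$, in such a way that on each block
\[
h^\flat_{ij} = \sum_{\mu = 1}^{r} U_i^\mu \otimes V_j^\mu, \qquad r \leq C \log n.
\]
The one-site operators $U_i^\mu$ and $V_j^\mu$ may depend on the block.
\end{lemma}

\begin{proof}
For nearest neighbors take $h^\flat_{ij} = 0$. Otherwise let $x$ be the midpoint of the interval that defines $I$. Then $|i - x| \leq \ell/2$ and $j - x \geq 3\ell/2$, and
\[
(j-i)^{-\alpha} = \sum_{k \geq 0} \frac{\alpha (\alpha+1) \cdots (\alpha+k-1)}{k!} \, \frac{(i-x)^k}{(j-x)^{k+\alpha}}.
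\]
The $k$th term is at most $C 2^{-k}$ in modulus. Keep the terms with $k \leq 2 \log_2 n$, and substitute them for $(j-i)^{-\alpha}$ in the first part of $h_{ij}$ in (\ref{eq:H}). This defines $h^\flat_{ij}$. What is left is $g_{ij}$ plus an operator of norm at most $C n^{-2}$.
\end{proof}

\subsection{Expansion in time}

The form $Q_{ij}$ couples the times at sites $i$ and $j$ through the $N$-by-$N$ identity matrix. We split that matrix into a part of low rank and a part that annihilates polynomials. Let $d = \lceil \log_2 n \rceil$. We may assume that $N > 4d^2$.

\begin{lemma}\label{lem:time}
There is a real symmetric $N$-by-$N$ matrix $G$, computable in time $\mathrm{poly}(N)$, such that
\[
\mathrm{rank}(1 - G) \leq 16 d + 2, \qquad \sum_{s,t} |G_{st}| \leq 9N,
\]
and $\sum_t G_{st} f(t) = 0$ for every $s$ and every polynomial $f$ of degree at most $d$.
\end{lemma}

\begin{proof}
We use a norming set, in the manner of Ehlich and Zeller \cite{EZ}. Identify $\{1, \ldots, N\}$ with the uniform grid on $[-1,1]$. Let $\mathcal{S}$ consist of a nearest grid point to each $\cos(k\pi/8d)$, $0 \leq k \leq 8d$. If $f$ has degree at most $d$ and $\max_{[-1,1]} |f| = 1$, the inequalities of Bernstein and Markov give
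\[
\max_{\mathcal{S}} |f| \geq 1 - \frac{\pi}{16} - \frac{d^2}{N-1} \geq \frac{1}{2}.
\]
By Hahn--Banach, for each grid point $s$ there are real numbers $P_{st}$, zero for $t \notin \mathcal{S}$, such that $\sum_t |P_{st}| \leq 2$ and $f(s) = \sum_t P_{st} f(t)$ for all $f$ of degree at most $d$. Linear programming finds them. Take $G = (1-P)^T (1-P)$. The rows of $1-P$ have $\ell^1$ norm at most $3$, and $1 - G = P + P^T(1-P)$.
\end{proof}

We can now split $Q_{ij} = L_{ij} + Q^\sharp_{ij} + Q^G_{ij}$, where
\[
L_{ij} = -\frac{\tau}{N} \sum_{s,t} (1-G)_{st} \, h^\flat_{ij}(s,t),
\]
\[
Q^\sharp_{ij} = -\frac{\tau}{N} \sum_{t} h^\sharp_{ij}(t,t), \qquad Q^G_{ij} = -\frac{\tau}{N} \sum_{s,t} G_{st} \, h^\flat_{ij}(s,t).
\]
By Lemmas \ref{lem:space} and \ref{lem:time},
\begin{equation}\label{eq:weights}
|Q_{ij}|, \; |L_{ij}|, \; |Q^G_{ij}| \leq C |\tau| J(j-i), \qquad |Q^\sharp_{ij}| \leq C |\tau| (j-i)^{-2}.
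\end{equation}
For each block let
\[
L_b = \sum_{(i,j) \in b} L_{ij}, \qquad R_b = \sum_{(i,j) \in b} \left( Q^\sharp_{ij} + Q^G_{ij} \right),
\]
so that $F_\Lambda = \T \prod_b e^{L_b} e^{R_b}$. A rank factorization $(1-G)_{st} = \sum_k u_k(s) v_k(t)$ gives
\begin{equation}\label{eq:lowrank}
L_b = -\frac{\tau}{N} \sum_{\mu, k} \Big( \sum_{i \in I} \sum_s u_k(s) U_i^\mu(s) \Big) \Big( \sum_{j \in I'} \sum_t v_k(t) V_j^\mu(t) \Big).
\end{equation}
Thus $L_b$ is a quadratic form in at most $C \log^2 n$ linear forms. These are the space-time moments of Section \ref{sec:moments}. The remainder $R_b$ need not be small in norm, but we show next that it acts as if it were bounded.

\subsection{Coarse and fine bounds on the generating function}

Attach complex numbers $y_b$, $z_b$ to each block, and set
\[
F(y,z) = \T \exp \Big( \sum_b \left( y_b L_b + z_b R_b \right) \Big).
\]

\begin{lemma}\label{lem:main}
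There is a constant $\tau_0 > 0$ such that, if $|\tau| \leq \tau_0$ and all $|y_b|, |z_b| \leq 2$, then
\begin{equation}\label{eq:coarse}
\| e^{\tau H} F(y,z) \| \leq 2 e^n.
\end{equation}
If moreover all $y_b = 1$, and $z_b = 1$ outside a set $\mathcal{B}$ of blocks, then
\begin{equation}\label{eq:fine}
\| e^{\tau H} F(y,z) \| \leq 2 e^{C |\mathcal{B}|}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: graphs.} For each pair $(i,j)$, in block $b$, introduce four kinds of edges $e$ between $i$ and $j$. They carry the forms
\[
\phi_e = Q_{ij}, \qquad (y_b - 1) L_{ij}, \qquad (z_b - 1) Q^\sharp_{ij}, \qquad (z_b-1) Q^G_{ij}.
\]
We call them plain edges, $L$-edges, $\sharp$-edges and $G$-edges. The last three kinds are \emph{marked}. Edges with $\phi_e = 0$ are discarded. The exponent in $F(y,z)$ equals $\sum_e \phi_e$.

A \emph{graph} $\Gamma$ assigns a multiplicity $m_e \geq 0$ to every edge. It has $|\Gamma| = \sum m_e$ edges, and $V(\Gamma)$ is the set of their endpoints. Connected graphs are understood to be nonempty. Put
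\[
\phi^\Gamma = \prod_e \frac{\phi_e^{m_e}}{m_e!}, \qquad w(\Gamma) = \prod_e \frac{|\phi_e|^{m_e}}{m_e!}.
\]
Then $F(y,z) = \sum_\Gamma \T \phi^\Gamma$ converges absolutely, and $\| \T \phi^\Gamma \| \leq w(\Gamma)$.

By (\ref{eq:J}) and (\ref{eq:weights}), we can fix $\tau_0 \leq \min(1, 1/(4\kappa))$ so that $\sum_{e \ni i} |\phi_e| \leq \eta := 10^{-3}$ at every site $i$. We claim that for every $i$,
\begin{equation}\label{eq:tree}
\sum_{\Gamma \ \mathrm{connected}, \; i \in V(\Gamma)} 2^{|\Gamma|} \, 12^{|V(\Gamma)|} \, w(\Gamma) \leq 1.
\end{equation}
This is the usual tree-graph bound. Give each edge the weight $2|\phi_e|$, and choose a spanning tree of $\Gamma$. By Cayley's formula, the trees on $k$ sites that contain $i$ have total weight at most $k^{k-2} (2\eta)^{k-1}/(k-1)! \leq (2 \mathrm{e} \eta)^{k-1}$. Summing over the other edges on these sites gives a factor at most $\exp(2 \eta k)$. Finally $\sum_{k \geq 2} 12^k \exp(2\eta k) (2 \mathrm{e} \eta)^{k-1} < 1$.

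\bigskip

\emph{Step 2: summing the unmarked components.} In the sum over $\Gamma$, fix the connected components $\Gamma_1, \ldots, \Gamma_k$ that contain a marked edge, and let $S$ be the set of their sites. The rest of $\Gamma$ is an arbitrary graph of plain edges on $\Lambda \setminus S$. These terms add up to $(\T \phi^{\Gamma_1}) \cdots (\T \phi^{\Gamma_k}) F_{\Lambda \setminus S}$. Apply (\ref{eq:ratio}), then sum over the unordered families $\{ \Gamma_1, \ldots, \Gamma_k \}$ without requiring disjointness. We get
\[
\| e^{\tau H} F(y,z) \| \leq 2 e^{\Sigma}, \qquad \Sigma = \sum_{\Gamma} 6^{|V(\Gamma)|} \, \| \T \phi^\Gamma \|,
\]
where $\Gamma$ now runs over connected graphs with a marked edge. By (\ref{eq:tree}), $\Sigma \leq n$. This proves (\ref{eq:coarse}).

\bigskip

\emph{Step 3: graphs of bounded total weight.} Under the assumptions of (\ref{eq:fine}) there are no $L$-edges, and each marked edge belongs to a block of $\mathcal{B}$. If $\mathcal{B}$ is empty then $\Sigma = 0$, so assume it is not. We bound three contributions to $\Sigma$. Note that if $\Gamma'$ is $\Gamma$ with one copy of $e$ removed, then $w(\Gamma) \leq |\phi_e| \, w(\Gamma')$.
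\begin{itemize}
\item[(a)] \emph{Graphs with more than $d$ edges.} By (\ref{eq:tree}) they contribute at most $n 2^{-d} \leq 1$.
\item[(b)] \emph{Graphs with a $\sharp$-edge $e$ in a given block.} Remove one copy of $e$. What remains is either one connected graph containing both endpoints, or two pieces, each an isolated endpoint or a connected graph containing that endpoint. By (\ref{eq:tree}) the contribution for a fixed $e$ is at most $(1 + 7^2) |\phi_e|$. By (\ref{eq:block}) and (\ref{eq:weights}), the sum over the block is at most $C \ell^2 \ell^{-2} = C$.
\item[(c)] \emph{Graphs in which a $G$-edge $e$ of a given block $I \times I'$ lies on a cycle.} Two parallel edges count as a cycle. Removing one copy of $e$ leaves a connected graph $\Gamma'$ that contains both endpoints $i \in I$ and $j \in I'$. Given $i$ and $\Gamma'$, there are at most $|V(\Gamma')| \leq 2^{|V(\Gamma')|}$ choices of $j$. The contribution is therefore at most
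\[
C J(\ell) \sum_{i \in I} \; \sum_{\Gamma' \ \mathrm{connected}, \; i \in V(\Gamma')} 12^{|V(\Gamma')|} w(\Gamma') \leq C \, \ell J(\ell) \leq C,
\]
by (\ref{eq:tree}) and (\ref{eq:J}).
\end{itemize}
Together these contribute at most $C |\mathcal{B}|$.

\bigskip

\emph{Step 4: every other graph vanishes.} A remaining graph $\Gamma$ has at most $d$ edges. Its marked edges are all $G$-edges, there is at least one, and each is a bridge. Deleting them cuts $V(\Gamma)$ into connected groups of sites, which the $G$-edges join into a tree. Let $W$ be a leaf of this tree. Exactly one $G$-edge meets $W$, at some site $i$. The other edges that meet $W$ are plain and lie inside $W$. List them with repetition as $e_1, \ldots, e_m$, where $0 \leq m \leq d$.

The map $\T$ factors between $W$ and its complement, and $G$ is symmetric. Hence $\T \phi^\Gamma$ is a linear combination of operators
\begin{equation}\label{eq:bridge}
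\sum_{s,t} G_{st} \, f(t) \otimes g(s), \qquad f(t) = \sum_{t_1, \ldots, t_m = 1}^N \T \Big( A(t) \prod_{k=1}^m h_{e_k}(t_k,t_k) \Big),
\end{equation}
where $A$ acts on site $i$ and $g(s)$ acts outside $W$. The summand in $f(t)$ depends only on the relative order of $t, t_1, \ldots, t_m$, ties included. Fix such an order, with $u$ distinct values below $t$ and $v$ distinct values above. The number of tuples $(t_1, \ldots, t_m)$ that realize it is
\[
\binom{t-1}{u} \binom{N-t}{v},
\]
a polynomial in $t$ of degree $u + v \leq d$. So $f$ is an operator-valued polynomial of degree at most $d$ on $\{1, \ldots, N\}$, and (\ref{eq:bridge}) is zero by Lemma \ref{lem:time}. This proves (\ref{eq:fine}).
\end{proof}

\subsection{Truncation}

Let $\exp_k$ denote the Taylor polynomial of degree $k$ of the exponential. Our approximation is
\begin{equation}\label{eq:Mtau}
M_\tau = \T \prod_b \exp_{k_1}(L_b) \, \exp_{k_2}(R_b), \qquad k_2 = \lceil C_1 \log(n/\delta) \rceil, \quad k_1 = 2n + k_2,
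\end{equation}
with $C_1$ a large constant. We estimate the error by inclusion--exclusion, as in \cite{Hastings, Molnar}. For any element $X$ of the Banach algebra,
\[
\exp_k(X) = e^X - \frac{1}{2\pi \ii} \oint_{|z| = 2} \frac{e^{zX} \, dz}{z^{k+1} (z-1)},
\]
and the measure against which $e^{zX}$ is integrated has total variation at most $2^{-k}$.

\bigskip

Insert this formula in every factor of (\ref{eq:Mtau}) and expand. A term is indexed by the sets $\mathcal{B}_1$ and $\mathcal{B}_2$ of blocks where the integral is chosen for $L_b$ and for $R_b$, respectively. The term with both sets empty is $F_\Lambda$. Any other term is an integral of $F(y,z)$, with $y_b = 1$ outside $\mathcal{B}_1$ and $z_b = 1$ outside $\mathcal{B}_2$. We use (\ref{eq:coarse}) if $\mathcal{B}_1$ is nonempty and (\ref{eq:fine}) otherwise. This gives
\[
\| e^{\tau H} (M_\tau - F_\Lambda) \| \leq 2 \sum_{(\mathcal{B}_1, \mathcal{B}_2) \neq (\emptyset, \emptyset)} \left( e^n 2^{-k_1} \right)^{|\mathcal{B}_1|} \left( e^C 2^{-k_2} \right)^{|\mathcal{B}_2|}.
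\]
For $C_1$ large, both numbers in parentheses are at most $\delta/(16 n^2)$. The product (\ref{eq:Mtau}) has at most $n^2$ factors, so the right-hand side is at most $2(e^{\delta/16} - 1) \leq \delta/2$. With the first bound in (\ref{eq:ratio}), this proves (\ref{eq:step}).

\subsection{Upper bound (\ref{eq:upper}) on the bond dimension}

It remains to write $M_\tau$ as an MPO. Each factor in (\ref{eq:Mtau}) is $f(\lambda)$, where $f$ is a polynomial of degree at most $k$ in $m$ variables and $\lambda$ is a list of $m$ linear forms. Split $\lambda = \sum_i \lambda^{(i)}$ according to the sites in the span $[i_0,i_1]$ of the block. Let $T_i$ be the translation $\varphi(\xi) \mapsto \varphi(\xi + \lambda^{(i)})$ on polynomials of degree at most $k$ in $\xi = (\xi_1, \ldots, \xi_m)$. Then
\[
f(\lambda) = (T_{i_0} \cdots T_{i_1} f)(0).
\]
In the monomial basis, $T_i$ is a matrix of size $\binom{m+k}{k}$ whose entries are integer multiples of monomials in $\lambda^{(i)}$. We absorb the evaluation at $0$ into the first matrix and the vector $f$ into the last. The size is bounded in two different ways.
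\begin{itemize}
\item For $\exp_{k_1}(L_b)$, equation (\ref{eq:lowrank}) gives $m \leq C \log^2 n$, and $k = 2k_1$. The size is at most $(k+1)^m \leq \exp(C \log^3(n/\delta))$.
\item For $\exp_{k_2}(R_b)$, take as linear forms the variables $x_{i,a,t}$ of the block, so that $m \leq q^2 n N$ and $k = 2k_2$. The size is at most $(m+1)^k \leq \exp(C \log^2(n/\delta))$.
\end{itemize}
At each site, form the Kronecker product of the matrices of the factors whose span contains that site. There are at most $C \log n$ of them. The polynomial in (\ref{eq:Mtau}) is then a product of $n$ matrices of size at most
\[
D_* = \exp \left( C \log^4(n/\delta) \right),
\]
and the $i$th matrix involves only the variables of site $i$. Applying $\T$ to each entry gives an MPO for $M_\tau$.

\bigskip

To compute the entries at site $i$, list the linear forms present there as $\lambda_\mu = \sum_t O_{\mu,t}(t)$, where the $O_{\mu,t}$ are $q$-by-$q$ matrices. We need $\T \prod_\mu \lambda_\mu^{r_\mu}$ for $(r_\mu)$ in a downward closed set of at most $D_*$ multi-indices. Up to factorials, these are Taylor coefficients in $\xi$ of
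\[
\T \exp \Big( \sum_\mu \xi_\mu \lambda_\mu \Big) = \exp \Big( \sum_\mu \xi_\mu O_{\mu,N} \Big) \cdots \exp \Big( \sum_\mu \xi_\mu O_{\mu,1} \Big).
\]
Arithmetic on power series truncated to that set yields them in $N \, \mathrm{poly}(D_*)$ operations. The coefficients of the polynomials $f$ are found in the same way. The total cost is $\exp(C \log^4(n/\delta))$, and part (i) is proved.

\section{Theory for the lower bounds}\label{sec:lower}

We now show that almost as many space-time moments as we kept do get across a cut. In this section $q = 2$, $0 < \alpha < 2$, and $n$ is large. The Pauli matrices are $X, Y, Z$.

\subsection{From singular values to bond dimension}

Choose disjoint sets of sites $S_1, \ldots, S_m$ in the left half of the chain, and $S'_1, \ldots, S'_m$ in the right half. We call them clusters. Let
\[
H = H_0 + \sum_{i,j} v_{ij} X_i X_j, \qquad H_0 = \frac{1}{2} \sum_i \omega_i Z_i, \qquad 0 \leq \omega_i \leq 1,
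\]
where the double sum runs over $i$ in the left clusters and $j$ in the right clusters. The term $H_0$ can be included in the $g_{i,i+1}$. Define the $m$-by-$m$ matrix
\[
K_{a,b} = \sum_{i \in S_a} \sum_{j \in S'_b} v_{ij} \int_0^1 \cos(\omega_i t) \cos(\omega_j t) \, dt.
\]

\begin{lemma}\label{lem:rank}
Assume that $0 \leq v_{ij} \leq n^{-8/5}$, and that $\sigma_{\min}(K) \geq 2 \pi r \sqrt{m}$ for an integer $r \geq 2$. If $n$ is large, every MPO with $\| M - e^{-\ii H} \| \leq 1/4$ has $D \geq \frac{3}{4} r^m$.
\end{lemma}

\begin{proof}
For $\xi, \zeta \in [-1,1]^m$, let $\psi = \psi_\xi \otimes \psi'_\zeta$ be a product state with $\langle Y_i \rangle = 0$ at all sites, $\langle X_i \rangle = \xi_a$ on $S_a$, and $\langle X_j \rangle = \zeta_b$ on $S'_b$. The unitary $e^{\ii t H_0} e^{-\ii t H}$ is generated by
\[
V(t) = \sum_{i,j} v_{ij} X_i(t) X_j(t), \qquad X_i(t) = X_i \cos (\omega_i t) - Y_i \sin (\omega_i t).
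\]
For fixed $t$, the $X_i(t)$ are independent $\pm 1$ variables in the state $\psi$. By the Efron--Stein inequality, $V(t)$ has variance at most $n (n \cdot n^{-8/5})^2 = n^{-1/5}$. Its mean integrates over $[0,1]$ to $\xi^T K \zeta$. Duhamel's formula gives
\[
\| e^{\ii H_0} e^{-\ii H} \psi - e^{-\ii \xi^T K \zeta} \psi \| \leq \int_0^1 \| (V(t) - \langle V(t) \rangle) \psi \| \, dt \leq n^{-1/10} \leq \frac{1}{4}.
\]
Hence $\Phi(\xi,\zeta) = \langle e^{-\ii H_0} \psi, M \psi \rangle$ is within $1/2$ of $e^{-\ii \xi^T K \zeta}$. Since $M$ is a sum of at most $D$ tensor products across the middle of the chain, the kernel $\Phi$ has rank at most $D$.

Restrict it to $\xi = u/r$ and $\zeta = 2\pi K^{-1} u'$, with $u, u' \in \{0, \ldots, r-1\}^m$. The assumption on $K$ ensures that $\zeta \in [-1,1]^m$. The exponential becomes the Fourier matrix of size $r^m$, all of whose singular values equal $r^{m/2}$. The Eckart--Young theorem in the Frobenius norm gives $(r^m - D) \, r^m \leq r^{2m}/4$.
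\end{proof}

In both constructions below each cluster has $w$ sites, where
\[
\eta = \frac{\min(1, 2-\alpha)}{10}, \qquad w = \lfloor n^{1-\eta} \rfloor, \qquad \gamma = \nu_n \, n^{\alpha - 2 + 3\eta}.
\]
Since $\nu_n n^\alpha \leq C n^{\max(1,\alpha)} \log n$, we have $\gamma \leq 1$ for large $n$.

\subsection{Lower bound (\ref{eq:lower2}) for arbitrary couplings}

Take $m = \lfloor n^\eta/3 \rfloor$ and all $\omega_i = 0$. Let $v_{ij} = n^{-2+3\eta}$ when $(i,j) \in S_a \times S'_a$ for some $a$, and $v_{ij} = 0$ otherwise. Then $v_{ij} \leq \nu_n^{-1}(j-i)^{-\alpha}$ because $\gamma \leq 1$, and $v_{ij} \leq n^{-8/5}$. The matrix $K$ is the identity times $w^2 n^{-2+3\eta} \sim n^\eta$. Lemma \ref{lem:rank} applies with $r = 2$, which proves part (iii).

\subsection{Lower bound (\ref{eq:lower1}) for power laws}

We need lower bounds on the eigenvalues of two Gram matrices, one in space and one in time. The first is a converse to the root-exponential decay of Section \ref{sec:moments}, and uses Newman's geometric nodes \cite{Newman}.

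\begin{lemma}\label{lem:gram}
Let $x_\mu = e^{-\mu/k}$ for $1 \leq \mu \leq k^2$, and define
\[
K^{\mathrm{sp}}_{\mu,\mu'} = (x_\mu + x_{\mu'})^{-\alpha}, \qquad K^{\mathrm{ti}}_{\rho,\rho'} = \int_0^1 \cos \frac{\rho t}{l} \cos \frac{\rho' t}{l} \, dt \quad (1 \leq \rho, \rho' \leq l).
\]
Then $\lambda_{\min}(K^{\mathrm{sp}}) \geq c \, e^{-4\pi k}$ and $\lambda_{\min}(K^{\mathrm{ti}}) \geq (C l^2)^{-2l}$.
\end{lemma}

\begin{proof}
We have $K^{\mathrm{sp}}_{\mu,\mu'} = (x_\mu x_{\mu'})^{-\alpha/2} \varphi((\mu-\mu')/k)$, with $\varphi(u) = (2 \cosh (u/2))^{-\alpha}$. Since $x_\mu \leq 1$, it is enough to bound the Toeplitz factor. Euler's beta integral and Stirling's formula give
\[
\hat{\varphi}(\theta) = \int_\R \varphi(u) e^{-\ii \theta u} du = \frac{|\Gamma(\alpha/2 + \ii \theta)|^2}{\Gamma(\alpha)} \geq c \, e^{-4|\theta|}.
\]
Keeping only $|\theta| \leq \pi k$ in the integral below, we get for real $a_\mu$
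\[
\sum_{\mu,\mu'} a_\mu a_{\mu'} \, \varphi \Big( \frac{\mu - \mu'}{k} \Big) = \frac{1}{2\pi} \int_\R \Big| \sum_\mu a_\mu e^{\ii \mu \theta/k} \Big|^2 \hat{\varphi}(\theta) \, d\theta \geq c \, k \, e^{-4\pi k} \sum_\mu a_\mu^2.
\]

For the second matrix, write $f(t) = \sum_\rho a_\rho \cos(\rho t/l) = P(\cos(t/l))$, where $P$ is the polynomial of degree at most $l$ with Chebyshev coefficients $a_\rho$. The set of $t \in [1/2,1]$ where $|f(t)| \leq 2 \| f \|_{L^2(0,1)}$ has measure at least $1/4$. Its image $E$ under $t \mapsto \cos(t/l)$ has measure at least $c/l^2$. The Remez inequality, $\sup_{[-1,1]} |P| \leq (8/|E|)^l \sup_E |P|$, gives
\[
\sum_\rho a_\rho^2 \leq 2 \sup_{[-1,1]} |P|^2 \leq (C l^2)^{2l} \, \| f \|^2_{L^2(0,1)}. \qedhere
\]
\end{proof}

Now put
\[
\eta' = \eta/40, \qquad k = \lfloor \eta' \log n \rfloor, \qquad l = \lfloor \eta' \log n / \log \log n \rfloor, \qquad m = k^2 l.
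\]
For each $\mu$, take $lw$ consecutive sites on each side of the chain, starting $\lceil n x_\mu/4 \rceil$ sites from the middle and going outward. Divide them into $l$ clusters of $w$ sites, indexed by $(\mu,\rho)$, and set $\omega_i = \rho/l$ on the cluster $(\mu,\rho)$. Elsewhere set $\omega_i = 0$. The points $n x_\mu/4$ are at least $n^{1-\eta'}/(4k)$ apart, which is much more than $lw$, so the clusters are disjoint and fit in the chain.

\bigskip

In (\ref{eq:H}), take $A_i^1 = \gamma X_i$ on the left clusters, $B_j^1 = X_j$ on the right clusters, and all other $A_i^a$, $B_j^a$ equal to zero. Then
\[
v_{ij} = n^{-2+3\eta} \left( \frac{j-i}{n} \right)^{-\alpha} \leq C n^{-2+3\eta+2\eta'} \leq n^{-8/5}.
\]
For sites in clusters with first indices $\mu$ and $\mu'$, we have $4(j-i)/n = x_\mu + x_{\mu'} + O(l n^{-\eta})$. The derivative of $u^{-\alpha}$ is $O(n^{3\eta'})$ in the relevant range, and $m$ is polylogarithmic in $n$. It follows that
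\[
K = 4^\alpha w^2 n^{-2+3\eta} \left( K^{\mathrm{sp}} \otimes K^{\mathrm{ti}} + E \right), \qquad \| E \| \leq n^{4\eta' - \eta} = n^{-36 \eta'}.
\]
By Lemma \ref{lem:gram}, $\lambda_{\min}(K^{\mathrm{sp}}) \geq n^{-13\eta'}$ and $\lambda_{\min}(K^{\mathrm{ti}}) \geq n^{-5\eta'}$ for large $n$. Therefore $\sigma_{\min}(K) \geq c \, n^{\eta - 18\eta'} \geq n^{\eta/2}$. Lemma \ref{lem:rank} applies with $r = \lfloor n^{\eta/3} \rfloor$, and yields
\[
\log D \geq c \, k^2 l \log n \geq c \, \frac{\log^4 n}{\log \log n}.
\]
This completes the proof of Theorem \ref{teo:main}.

\section{Discussion}

A bounded interaction across cuts is not needed for the quasi-polynomial simulation of a quantum spin chain, and neither is the absence of phase transitions. The cluster expansion in our proof is applied to a single short step, where it always converges. Long-range order appears only when the steps are multiplied, and that multiplication is exact.

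\bigskip

The upper bound uses the power law only through (\ref{eq:J}) and Lemma \ref{lem:space}. It therefore holds for any two-body interaction with a summable decreasing envelope, once a decomposition as in that lemma is given. The four logarithms count the scales, the spatial moments per scale, the time moments, and the bits per moment. In the lower bound the third count is short by a factor $\log \log n$, because freely precessing spins produce band-limited signals. We do not know whether that factor can be removed. The constants in the algorithm are large, and we have not implemented it.

\bigskip

Our lower bounds use inhomogeneous chains and the operator norm. They leave open whether partition functions, or the evolution of one given product state, can be computed in polynomial time when $\alpha < 2$.

\begin{thebibliography}{99}

\bibitem{Achutha} R. Achutha, D. Kim, Y. Kimura, T. Kuwahara, Provably efficient simulation of 1D long-range interacting systems at any temperature, \emph{Phys. Rev. Lett.} 134 (2025), 190404. arXiv:2409.02819.

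\bibitem{BD} H. Baek, L. Demanet, Conditioning bounds for traveltime tomography in layered media, arXiv:1110.3370 (2011).

\bibitem{Boehnke} L. Boehnke, H. Hafermann, M. Ferrero, F. Lechermann, O. Parcollet, Orthogonal polynomial representation of imaginary-time Green's functions, \emph{Phys. Rev. B} 84 (2011), 075145.

\bibitem{Crosswhite} G. M. Crosswhite, A. C. Doherty, G. Vidal, Applying matrix product operators to model systems with long-range interactions, \emph{Phys. Rev. B} 78 (2008), 035116.

\bibitem{Dyson} F. J. Dyson, Existence of a phase-transition in a one-dimensional Ising ferromagnet, \emph{Comm. Math. Phys.} 12 (1969), 91--107.

\bibitem{EZ} H. Ehlich, K. Zeller, Schwankung von Polynomen zwischen Gitterpunkten, \emph{Math. Z.} 86 (1964), 41--44.

\bibitem{Feynman} R. P. Feynman, An operator calculus having applications in quantum electrodynamics, \emph{Phys. Rev.} 84 (1951), 108--128.

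\bibitem{FS} J. Fr\"ohlich, T. Spencer, The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy, \emph{Comm. Math. Phys.} 84 (1982), 87--101.

\bibitem{FMM} L. Greengard, V. Rokhlin, A fast algorithm for particle simulations, \emph{J. Comput. Phys.} 73 (1987), 325--348.

\bibitem{Hastings} M. B. Hastings, Solving gapped Hamiltonians locally, \emph{Phys. Rev. B} 73 (2006), 085115.

\bibitem{SIE} D. Kim, Y. Kimura, H. Mackay, Y. Mitsuhashi, H. Nishikawa, C. Rubiliani, C. Shang, A. Ukai, T. Kuwahara, Spectral small-incremental-entangling: breaking quasi-polynomial complexity barriers in long-range interacting systems, arXiv:2509.12014 (2025).

\bibitem{Collectivity} D. Kim, T. Kuwahara, Collectivity limits quantum entanglement, arXiv:2609.36113 (2026).

\bibitem{KAA} T. Kuwahara, \'A. M. Alhambra, A. Anshu, Improved thermal area law and quasilinear time algorithm for quantum Gibbs states, \emph{Phys. Rev. X} 11 (2021), 011047.

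\bibitem{Low} G. H. Low, Y. Su, Y. Tong, M. C. Tran, Complexity of implementing Trotter steps, \emph{PRX Quantum} 4 (2023), 020323.

\bibitem{Molnar} A. Molnar, N. Schuch, F. Verstraete, J. I. Cirac, Approximating Gibbs states of local Hamiltonians efficiently with projected entangled pair states, \emph{Phys. Rev. B} 91 (2015), 045138.

\bibitem{Monroe} C. Monroe et al., Programmable quantum simulations of spin systems with trapped ions, \emph{Rev. Mod. Phys.} 93 (2021), 025001.

\bibitem{Newman} D. J. Newman, Rational approximation to $|x|$, \emph{Michigan Math. J.} 11 (1964), 11--14.

\bibitem{HighT} J. S\'anchez-Segovia, J. T. Schneider, \'A. M. Alhambra, High-temperature partition functions and classical simulatability of long-range quantum systems, \emph{PRX Quantum} 6 (2025). arXiv:2504.20901.

\bibitem{Schuckert} A. Schuckert et al., Observation of a finite-energy phase transition in a one-dimensional quantum simulator, \emph{Nature Physics} 21 (2025).

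\bibitem{Transfer} Statistical mechanics of one-dimensional long range quantum systems: complex time evolution and transfer operators, preprint, arXiv:2612.13803 (2026).

\end{thebibliography}

\end{document}
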